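\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[letterpaper,margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Tr}{Tr}
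\DeclareMathOperator{\ev}{ev}
\newcommand{\rHC}{\widetilde{\HC}}

\title{On the Algebraic $K$-Theory of Finite Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We apply trace methods to the group rings of finite groups. For every finite $p$-group we describe $K_2$ of the $p$-adic group ring by an exact sequence involving cyclic homology and the homology of the group, of the kind conjectured by Oliver and proved by him for abelian groups. At $p=2$, stable homotopy takes the place of group homology. For every finite group $G$ we also express $K_n(\Fbar[G])$, in all degrees, through the ordinary homology of spaces built from centralizers. The last section contains examples, including groups for which $K_2$ is strictly larger than cyclic homology predicts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a finite field of characteristic $p$, let $W=W(k)$ be its ring of Witt vectors, and let $G$ be a finite $p$-group. The group $K_1(W[G])$ has been understood since the 1980s. Oliver's integral logarithm and his calculation of $SK_1$ \cite{Ol80,Ol88} combine to an exact sequence
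\begin{equation}\label{eq:oliver}
\HC_1(W[G])\to H_2(G)\to \Wh_1(W[G])\to \rHC_0(W[G])\to H_1(G)\to 0 .
\end{equation}
The next group, $K_2$, is an input to the calculation of the Whitehead group of $G$ and of the obstruction group for pseudoisotopies. Oliver \cite{Ol87} determined it for abelian $G$, where its reduced part is isomorphic to $\HC_1(W[G])$. He conjectured that a description in the style of \eqref{eq:oliver} holds for $K_2$ of every $p$-group; see also \cite[Chapter 9]{Ol88}.

The higher $K$-groups of the modular group algebra $k[G]$ have likewise been computed only for special families. Cyclic $p$-groups are covered by the work of Hesselholt and Madsen on truncated polynomial algebras \cite{HM97b,Ma95}. Recently Moselle \cite{Mo} treated elementary abelian groups and $\mathrm{SL}_2(\FF_q)$, using the cyclic assembly theorem of \cite{LRRV}.

We approach both problems in the way that Riggenbach \cite{Ri} approaches double points. He separates $\THH$ of a monoid algebra into $\THH$ of the coefficients and a cyclic bar construction, splits the latter by cyclic words, and follows the Frobenius as it carries a word to its $p$th power. For a group the cyclic words are the conjugacy classes. Repeated $p$th powers now end at a $p$-regular class, so the Frobenius is nilpotent away from those classes.

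To state the results we need some notation. Write $K^c_n(W[G])=\lim_m K_n(W[G]/p^m)_{(p)}$ for $n\geq 1$. A tilde on $K^c$ or $\HC$ removes the summand coming from the trivial group, and cyclic homology is taken over $W$. Let $\pi_n^s(BG)$ be the reduced stable homotopy of $BG$. It maps to $\widetilde K^c_n(W[G])$ by assembly, and we put
\[
\Wh_n(W[G])=\widetilde K^c_n(W[G])/\operatorname{im}\pi_n^s(BG).
\]
Let $L$ be the free loop space of $BG$, with its action of the circle $\TT$. The circle transfer, followed by evaluation of loops at the base point, is a map
\[
\pi^s_{n-1}\bigl((L_{h\TT})_+\bigr)\longrightarrow \pi^s_n(BG),
\]
whose cokernel we call $\cB_n(G)$. We will see that $\cB_2(G)$ is $H_2(G)$ modulo the classes of tori, so it is Oliver's $SK_1(W[G])$. For odd $p$, the group $\cB_3(G)$ is $H_3(G)$ modulo the classes of oriented circle bundles over closed oriented surfaces.

\begin{thm}\label{thm:A}
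Let $p$ be any prime and $G$ a finite $p$-group. The map $\pi_2^s(BG)\to \widetilde K_2^c(W[G])$ is injective, and there is an exact sequence, natural in $G$,
\begin{multline*}
0\to \cB_3(G)\to \Wh_2(W[G])\to \HC_1(W[G])\to \pi_2^s(BG)\\
\to \Wh_1(W[G])\to \rHC_0(W[G])\to H_1(G)\to 0 .
\end{multline*}
If $p$ is odd, then $\pi_2^s(BG)=H_2(G)$, and there are natural exact sequences
\[
\rHC_n(W[G])\to H_{n+1}(G)\to \Wh_n(W[G])\to \rHC_{n-1}(W[G])\to H_n(G)
\]
for all $1\le n\leq 2p-4$, which splice together.
\end{thm}

\begin{cor}\label{cor:order}
For every finite $p$-group $G$,
\[
|\widetilde K_2^c(W[G])|=|\HC_1(W[G])|\cdot|\cB_2(G)|\cdot|\cB_3(G)|.
\]
In particular $\widetilde K_2^c(W[G])$ and $\HC_1(W[G])$ have the same order exactly when $\cB_2(G)$ and $\cB_3(G)$ vanish. For every $p$ there are groups for which they do not.
\end{cor}

For the second result $G$ is an arbitrary finite group. Let $C(g)$ be the centralizer of $g$, and let $L_g\simeq BC(g)$ be the component of $L$ belonging to the class $[g]$. Let $p^*L_g$ be the same space with $\TT$ acting through $z\mapsto z^p$. There are two natural maps
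\[
\rho\colon (p^*L_g)_{h\TT}\to (L_g)_{h\TT},\qquad \psi\colon (p^*L_g)_{h\TT}\to (L_{g^p})_{h\TT}.
\]
The first is induced by the $p$th power map of $\TT$, and the second by running through a loop $p$ times. An element is $p$-regular if its order is prime to $p$, and $p$-singular otherwise. Define a chain complex
\[
\cC(G)=\operatorname{cone}\Bigl(p\rho-\psi\colon \bigoplus_{[g]}C_*((p^*L_g)_{h\TT};\ZZ_p)\to \bigoplus_{[g]}C_*((L_g)_{h\TT};\ZZ_p)\Bigr).
\]
The sums run over the $p$-singular classes, and $\psi$ is read as zero when $g^p$ is $p$-regular. Finally, let $L_{\mathrm{reg}}$ be the union of the $p$-regular components, let $\sigma$ be the Frobenius of $W$, and let $\cH_n$ be the $n$th homology of the homotopy fiber of $1-\sigma\otimes\psi$ on $C_*(L_{\mathrm{reg}};W)$.

\begin{thm}\label{thm:B}
Let $G$ be a finite group and $n\geq 1$. Then
\[
K_n(\Fbar[G])_{(p)}\cong \bigoplus_{[g]\ p\text{-regular}}H_n(C(g);\ZZ_p)\ \oplus\ \bigl(W(\Fbar)\otimes H_{n-1}\cC(G)\bigr).
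\]
For a finite field $k$ there is a long exact sequence
\[
\cdots\to \cH_n\to K_n(k[G])_{(p)}\to W\otimes H_{n-1}\cC(G)\to \cH_{n-1}\to\cdots .
\]
\end{thm}

Away from $p$ these $K$-groups agree with those of the semisimple quotient, which are known from Quillen's work. The spaces defining $\cC(G)$ are the classifying spaces of the compact Lie groups $(C(g)\times\RR)/\langle(g,1)\rangle$ and $(C(g)\times \RR)/\langle(g^p,p)\rangle$. So Theorem~\ref{thm:B} plays for $K$-theory the role that Burghelea's theorem \cite{Bu} plays for cyclic homology.

\begin{rem}
Conventions for $\Wh_2$ vary, and Theorem~\ref{thm:A} is the precise form in which we prove Oliver's conjecture. Its maps are constructed homotopically, and we do not compare them with his explicit logarithms. Over a finite field, Theorem~\ref{thm:B} leaves connecting maps and extensions to be determined; over $\Fbar$ there are none.
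\end{rem}

\subsection{Outline} Section~\ref{sec:red} replaces $K$-theory by $\TC$. Section~\ref{sec:thh} describes $\THH$ and filters it by the orders of group elements. Section~\ref{sec:tcminus} compares the Frobenius with the canonical map, first over the sphere and then over $\FF_p$. The theorems are proved in Section~\ref{sec:tc}, and Section~\ref{sec:ex} gives examples.

\subsection{Attributions} Proposition~\ref{prop:bhm} is the square of B\"okstedt, Hsiang and Madsen \cite{BHM}, in the form given in \cite[Section IV.3]{NS}. For odd $p$, Theorem~\ref{thm:A} is a short deduction from it, while $p=2$ needs the additional argument of Section~\ref{sec:two}. The cofiber sequence \eqref{eq:ammn} comes from \cite{NS} and is used in the same form in \cite{AMMN}. For $G=C_p$, the vanishing of the Frobenius modulo constant loops is exploited by Hesselholt and Nikolaus \cite{HN}.

\section{Reduction to a $\TC$ calculation}\label{sec:red}

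From now on all spectra, smash products, homotopy orbits and Tate constructions are $p$-completed. A spectrum is $m$-connective if its homotopy vanishes below degree $m$. We use three published results.

\begin{thm}[{\cite[Theorem C]{HM97a}}]\label{thm:hm}
Let $A$ be a $W$-algebra which is finitely generated as a $W$-module. The cyclotomic trace induces isomorphisms $K_n^c(A)\cong \TC_n(A)$ for $n\geq1$.
\end{thm}

This applies to $W[G]$, and also to $k[G]$, for which $K_n^c=(K_n)_{(p)}$ is finite. The trace commutes with assembly maps, and the assembly map for $\THH$ is the inclusion of the constant loops \cite{LRRV}.

\begin{thm}[{\cite{Wa}, \cite[Theorem 7.0.0.2]{DGM}}]\label{thm:conn}
Let $A\to A'$ be a map of connective ring spectra whose fiber is $m$-connective, with $m\geq1$. Then the cofiber of $\TC(A)\to\TC(A')$ is $(m+2)$-connective.
\end{thm}

\begin{thm}[{\cite[Section 2]{CMM}}]\label{thm:cmm}
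The functor $\TC$ takes connective cyclotomic spectra to $(-1)$-connective spectra, and it preserves their colimits after $p$-completion.
\end{thm}

\section{Computation of $\THH$ as a $\TT$-spectrum}\label{sec:thh}

\subsection{Frobenius lifts} For a $\TT$-spectrum $Z$, let $p^*Z$ be $Z$ with the action pulled back along $z\mapsto z^p$.

\begin{defn}
A \emph{Frobenius lift} on $Z$ is an equivariant map $\psi\colon p^*Z\to Z$. Equivalently it is a map $Z\to Z^{hC_p}$ which is equivariant for $\TT\cong \TT/C_p$. Composing with $Z^{hC_p}\to Z^{tC_p}$ makes $Z$ a cyclotomic spectrum.
\end{defn}

Let $\Sph_W$ be the finite \'etale $\mathbb{E}_\infty$-algebra over the $p$-complete sphere with $\pi_0=W$. As a spectrum it is a finite sum of spheres. Its space of $\mathbb{E}_\infty$-endomorphisms is discrete and equal to $\operatorname{Aut}(k)$, so $\sigma$ acts on it.

\begin{lem}\label{lem:thh}
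Give $Y=\Sph_W\wedge\Sigma^\infty_+L$ the Frobenius lift $\sigma\wedge\psi$. There are equivalences of cyclotomic spectra, natural in $G$ and $k$,
\[
\THH(W[G])\simeq \THH(\ZZ)\wedge Y,\qquad \THH(k[G])\simeq\THH(\FF_p)\wedge Y .
\]
\end{lem}

\begin{proof}
The functor $\THH$ is symmetric monoidal, and we have $W=\ZZ\wedge\Sph_W$ and $k=\FF_p\wedge \Sph_W$. Moreover $\THH(\Sph[G])=\Sigma^\infty_+L$ with the Frobenius lift $\psi$ \cite[Section IV.3]{NS}. It remains to identify $\THH(\Sph_W)$.

Since $\Sph_W$ is \'etale, this is $\Sph_W$ with the trivial action. By the Segal conjecture for $C_p$, the map $\Sph_W\to\Sph_W^{hC_p}\to \Sph_W^{tC_p}$ is an equivalence. The cyclotomic Frobenius is therefore the composite of this map with an $\mathbb{E}_\infty$-endomorphism of $\Sph_W$, whose equivariance is automatic. Mapping to $\pi_0k^{tC_p}=k$, where the Tate-valued Frobenius is $x\mapsto x^p$, shows that the endomorphism is $\sigma$.
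\end{proof}

We write $\psi$ also for the Frobenius lift of $Y$.

\subsection{The conjugacy class decomposition} As a $\TT$-space, $L$ is the disjoint union of the $L_g$. The orbit of the base point of $L_g$ represents $g\in C(g)$. Hence
\begin{equation}\label{eq:pi1}
\pi_1\bigl((L_g)_{h\TT}\bigr)=C(g)/\langle g\rangle,\qquad \pi_1\bigl((p^*L_g)_{h\TT}\bigr)=C(g)/\langle g^p\rangle .
\end{equation}
The map $\psi\colon L_g\to L_{g^p}$ induces the inclusion $C(g)\subseteq C(g^p)$. By \cite{Bu} we have $\HC_n(W[G])=H_n(L_{h\TT};W)$, and Connes' operator is the circle transfer. In particular
\[
\HC_1(W[G])=\bigoplus_{[g]}W\otimes \bigl(C(g)/\langle g\rangle\bigr)^{ab}.
\]

Let $Y_s\subseteq Y$ be the sum of the components for which the $p$-part of the order of $g$ divides $p^s$. This is a finite filtration of $Y$ by spectra with Frobenius lifts. For $s\geq 1$ the map $\psi$ carries $Y_s$ into $Y_{s-1}$, so the induced lift on
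\[
\operatorname{gr}_s=Y_s/Y_{s-1}
\]
is canonically null. It follows that $1-\psi$ is invertible on the underlying spectrum of $\overline Y=Y/Y_0$.

\section{Topological negative cyclic and periodic homology}\label{sec:tcminus}

For a bounded below cyclotomic spectrum $Z$ we have \cite[Section II.4]{NS}
\[
\TC(Z)=\fib\bigl(\can-\varphi\colon Z^{h\TT}\to Z^{t\TT}\bigr),\qquad Z^{t\TT}=(Z^{tC_p})^{h\TT},
\]
and the norm identifies the fiber of $\can$ with $\Sigma Z_{h\TT}$. The composite $B\colon\Sigma Z_{h\TT}\to Z^{h\TT}\to Z$ is the circle transfer.

\subsection{Coefficients in the sphere}

\begin{prop}\label{prop:bhm}
Let $Z$ be bounded below with a Frobenius lift. The forgetful map $Z^{h\TT}\to Z$ induces an equivalence on fibers of $1-\psi$, and there is a natural fiber sequence
\[
\fib(1-\psi\colon Z\to Z)\to \TC(Z)\xrightarrow{\ \Gamma\ }\Sigma Z_{h\TT}.
\]
Up to sign, its boundary map is $B$ followed by the projection $Z\to\cofib(1-\psi)$.
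\end{prop}

\begin{proof}
On $Z^{h\TT}$ the map $\psi$ is the composite $Z^{h\TT}\to (p^*Z)^{h\TT}\to Z^{h\TT}$. Filter by the skeleta of $B\TT$. On the $j$th layer $\Sigma^{-2j}Z$ it induces $p^j\psi$, and $1-p^j\psi$ is invertible for $j>0$. This proves the first claim. Since $\varphi=\can\circ\psi$, the spectrum $\TC(Z)$ is the fiber of $\can\circ(1-\psi)$. Now take the fiber sequence of this composite.
\end{proof}

\begin{lem}\label{lem:gr}
Let $Z$ be a bounded below cyclotomic spectrum and $s\geq1$. Then
\[
\TC(Z\wedge\operatorname{gr}_s)\simeq \Sigma(Z\wedge \operatorname{gr}_s)_{h\TT}
\]
naturally in $Z$, and for $Z=\Sph$ this equivalence is $\Gamma$. If $Z$ is $m$-connective, then $\TC(Z\wedge\overline Y)$ is $(m+1)$-connective.
\end{lem}

\begin{proof}
The nullhomotopy of $\psi$ on $\operatorname{gr}_s$ gives a nullhomotopy of the Frobenius of $Z\wedge\operatorname{gr}_s$, natural in $Z$. So $\TC$ is the fiber of $\can$. The last claim follows by induction on the filtration.
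\end{proof}

\subsection{Coefficients in $\FF_p$} Give $\ZZ_p$ the trivial action and the identity as Frobenius lift. By \cite[Corollaries IV.4.10 and IV.4.13]{NS} there is a cyclotomic map $\ZZ_p\to\THH(\FF_p)$ inducing an equivalence on $(-)^{tC_p}$, and the Frobenius identifies $\THH(\FF_p)$ with the connective cover of $\ZZ_p^{tC_p}$. The map $\ZZ_p^{hC_p}\to\ZZ_p^{tC_p}$ is an isomorphism on negative homotopy groups. We therefore have an equivariant map of cofiber sequences
\begin{equation}\label{eq:ammn}
\begin{tikzcd}
(\ZZ_p)_{hC_p}\arrow[r,"\nu"]\arrow[d,equal]&\ZZ_p\arrow[r]\arrow[d,"\psi"]&\THH(\FF_p)\arrow[d,"\varphi"]\\
(\ZZ_p)_{hC_p}\arrow[r,"\mathrm{Nm}"]&\ZZ_p^{hC_p}\arrow[r]&\ZZ_p^{tC_p}.
\end{tikzcd}
\end{equation}
An equivariant map from a connective spectrum to $\ZZ_p$ is determined by its effect on $\pi_0$. Hence $\nu$ is $p$ times the augmentation.

\begin{prop}\label{prop:fp}
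Let $Z$ be bounded below with a Frobenius lift, and put $E=\ZZ_p\wedge Z$ and $F=\THH(\FF_p)\wedge Z$. Then $E^{t\TT}\simeq F^{t\TT}$, and there is a natural fiber sequence
\[
\fib(1-\psi\colon E\to E)\to \TC(F)\to \Sigma\cofib\bigl(p\rho-\psi\colon (p^*E)_{h\TT}\to E_{h\TT}\bigr).
\]
The first map, followed by $\TC(F)\to F^{h\TT}\to F^{t\TT}$, is the composite $\fib(1-\psi)\to E^{h\TT}\to E^{t\TT}$.
\end{prop}

\begin{proof}
Put $D=(\ZZ_p)_{hC_p}\wedge Z=(p^*E)_{hC_p}$. There is a cofiber sequence $D\to E\to F$, and $D_{h\TT}=(p^*E)_{h\TT}$. The Tate orbit lemma \cite[Lemma I.2.1]{NS} gives $D^{tC_p}=0$. Thus $E^{tC_p}\simeq F^{tC_p}$, $E^{t\TT}\simeq F^{t\TT}$ and $D^{h\TT}\simeq\Sigma D_{h\TT}$.

We extend each of $\can$ and $\varphi$ on $F^{h\TT}$ to a map of cofiber sequences
\[
\begin{tikzcd}
\Sigma(p^*E)_{h\TT}\arrow[r]\arrow[d]&E^{h\TT}\arrow[r]\arrow[d]&F^{h\TT}\arrow[d]\\
\Sigma E_{h\TT}\arrow[r]&E^{h\TT}\arrow[r]&E^{t\TT}.
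\end{tikzcd}
\]
For $\can$ we use the naturality of the norm sequence along $D\to E\to F$. The middle map is the identity. The left map is induced by $\nu$, so it is $\Sigma(p\rho)$.

For $\varphi$, smash \eqref{eq:ammn} with $Z$. Then map the lower row to the $C_p$-norm sequence of $p^*E$, and from there by $\psi$ to the $C_p$-norm sequence of $E$. The result is an equivariant map of cofiber sequences
\[
\begin{tikzcd}
(p^*E)_{hC_p}\arrow[r]\arrow[d,"\psi_{hC_p}"]&E\arrow[r]\arrow[d,"\psi"]&F\arrow[d]\\
E_{hC_p}\arrow[r]&E^{hC_p}\arrow[r]&E^{tC_p}.
\end{tikzcd}
\]
By the definition of the smash product of cyclotomic spectra, the right map is the Frobenius of $F$. Apply $(-)^{h\TT}$. The Tate constructions of the two left terms vanish, again by the Tate orbit lemma. By transitivity of norms the lower row becomes the $\TT$-norm sequence of $E$, and the left map becomes $\Sigma\psi_{h\TT}$.

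The difference of the two maps of cofiber sequences has components $\Sigma(p\rho-\psi)$, $1-\psi$ and $\can-\varphi$. Pass to vertical fibers, and use the first claim of Proposition~\ref{prop:bhm} to identify the middle one.
\end{proof}

\section{$\TC$ calculation}\label{sec:tc}

Until Section~\ref{sec:field}, $G$ is a finite $p$-group. Let $\widetilde Y$ be the quotient of $Y$ by the summand $\Sph_W$ coming from the trivial group. The image of $Y_0$ in it is $\widetilde Y_0=\Sph_W\wedge BG$, with trivial action and Frobenius lift $\sigma\wedge 1$. Set
\[
T_n=\pi_n\TC(\widetilde Y),\qquad A_n=\pi_n(\widetilde Y_{h\TT})=W\otimes \pi_n^s(L_{h\TT},B\TT).
\]
Evaluation of loops is a nonequivariant retraction $\ev\colon\widetilde Y\to\widetilde Y_0$ commuting with $\psi$. Define
\[
\omega\colon A_{n-1}\xrightarrow{\,B\,}\pi_n\widetilde Y\xrightarrow{\ev}W\otimes\pi_n^s(BG)\xrightarrow{\Tr}\pi^s_n(BG).
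\]
Since $\Tr\colon W\to\ZZ_p$ is onto, the cokernel of $\omega$ is $\cB_n(G)$.

\begin{prop}\label{prop:sphere}
The assembly map $\pi_n^s(BG)\to T_n$ is injective, and there is a natural long exact sequence
\[
\cdots\to A_n\xrightarrow{\,\omega\,}\pi^s_{n+1}(BG)\to T_n/\pi_n^s(BG)\xrightarrow{\,\Gamma\,}A_{n-1}\xrightarrow{\,\omega\,}\pi_n^s(BG)\to\cdots .
\]
\end{prop}

\begin{proof}
Let $F_n=\pi_n\fib(1-\psi\colon\widetilde Y\to\widetilde Y)$. Since $1-\psi$ is invertible on $\overline Y$, we may compute $F_n$ on $\widetilde Y_0$, and $\ev$ induces the identification. By the normal basis theorem, $1-\sigma$ on $W\otimes M$ has kernel $M$ for any $\ZZ_p$-module $M$, and the trace identifies its cokernel with $M$. This gives exact sequences
\[
0\to\pi_{n+1}^s(BG)\to F_n\to\pi_n^s(BG)\to 0 .
\]
By Proposition~\ref{prop:bhm}, the boundary map $A_n\to F_n$ is $\pm\omega$ followed by the inclusion on the left.

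The unit $\Sph\to\TC(\Sph_W)$ lifts to $\fib(1-\sigma)$, because $\Sigma(\Sph_W)_{h\TT}$ is $1$-connective. The lift maps to $1\in\pi_0\Sph_W$. Smashing it with $BG$ gives a section of $F_n\to\pi^s_n(BG)$ through which the assembly map factors. The image of this section meets the image of $A_n$ trivially. So it injects into $T_n$, and we may divide the long exact sequence of Proposition~\ref{prop:bhm} by it.
\end{proof}

\begin{lem}\label{lem:B2}
The map $\omega\colon A_0\to\pi_1^s(BG)=H_1(G)$ is onto, and $\cB_2(G)$ is $H_2(G)$ modulo the classes of tori. For odd $p$, the group $\cB_3(G)$ is $H_3(G)$ modulo the classes of oriented circle bundles over closed oriented surfaces.
\end{lem}

\begin{proof}
A map from a closed oriented manifold $N$ to $L_{h\TT}$ is the same as a principal circle bundle $M\to N$ with an equivariant map $M\to L$, that is, with a map $M\to BG$. In homology, the transfer followed by $\ev$ sends $[N]$ to $[M]$. Homology in degrees at most $2$ is represented by such $N$, and is hit by stable homotopy.

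For $\dim N=0$ we obtain the classes of all elements of $G$, which proves the first claim. The map $\pi_2^s(BG)\to H_2(G)$ is onto with kernel $\eta\cdot\pi_1^s(BG)$, and this kernel lies in the image of $\omega$ by the first claim. This gives $\cB_2(G)$. For odd $p$ we have $\pi_3^s(BG)=H_3(G)$, which gives $\cB_3(G)$.
\end{proof}

We now pass from the sphere to the integers. Let $J$ be the cofiber of $\Sph\to\THH(\ZZ)$. By B\"okstedt's calculation, $\pi_i\THH(\ZZ)=0$ for $0<i<2p-1$. So $J$ is $(2p-2)$-connective, and the boundary map is an isomorphism $\pi_{2p-2}J\cong\pi_{2p-3}\Sph=\ZZ/p$. Theorem~\ref{thm:hm} and Lemma~\ref{lem:thh} give a long exact sequence
\begin{equation}\label{eq:compare}
\cdots\to\pi_{n+1}\TC(J\wedge\widetilde Y)\to T_n\to\widetilde K_n^c(W[G])\to\pi_n\TC(J\wedge \widetilde Y)\to\cdots ,
\end{equation}
and the map from $T_n$ is compatible with assembly.

\begin{lem}\label{lem:conn}
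The spectrum $\TC(J\wedge\widetilde Y)$ is $(2p-1)$-connective, and its homotopy group in degree $2p-1$ maps isomorphically to $\pi_{2p-1}\TC(J\wedge\overline Y)$.
\end{lem}

\begin{proof}
The fiber of $\Sph_W\to W$ is $(2p-3)$-connective. By Theorem~\ref{thm:conn}, the spectrum $\TC(J\wedge\Sph_W)$ is $(2p-1)$-connective. By Theorem~\ref{thm:cmm},
\[
\TC(J\wedge\widetilde Y_0)\simeq\TC(J\wedge\Sph_W)\wedge BG,
\]
which is $2p$-connective. The quotient $\TC(J\wedge\overline Y)$ is $(2p-1)$-connective by Lemma~\ref{lem:gr}.
\end{proof}

\subsection{Case One: $p>2$} By Lemma~\ref{lem:conn}, we have $T_n\cong\widetilde K^c_n(W[G])$ for $n\leq 2p-3$. The Hurewicz map $A_n\to\rHC_n(W[G])$ is an isomorphism for $n\leq 2p-4$. Since $BG$ is connected, $\pi_n^s(BG)\to H_n(G)$ is an isomorphism for $n\leq 2p-3$. Substituting these into Proposition~\ref{prop:sphere} gives the sequences for $n\leq 2p-4$. This range includes $n=2$, and $\rHC_1=\HC_1$. Together with the surjectivity in Lemma~\ref{lem:B2}, this proves Theorem~\ref{thm:A} for odd $p$.

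\subsection{Case Two: $p=2$}\label{sec:two} We still have $T_1=\widetilde K_1^c(W[G])$ and $A_0=\rHC_0(W[G])$. But $T_2$ is now larger than $\widetilde K_2^c(W[G])$, and $A_1$ is larger than $\HC_1(W[G])$. We show that the two discrepancies cancel.

Collapsing each component $(L_g)_{h\TT}$ with $g\neq1$ to a point gives a surjection
\[
q\colon A_1\to V=\bigoplus_{[g]\neq 1}W\otimes\pi_1\Sph .
\]
For a connected space $X$ we have $\pi_1^s(X_+)=\pi_1\Sph\oplus H_1(X)$ naturally. So the Hurewicz map identifies $\ker q$ with $\HC_1(W[G])$.

\begin{lem}\label{lem:cancel}
The composite
\[
\pi_3\TC(J\wedge\widetilde Y)\longrightarrow T_2\xrightarrow{\ \Gamma\ }A_1\xrightarrow{\ q\ }V
\]
is an isomorphism.
\end{lem}

\begin{proof}
The same composite is defined for every subquotient of the filtration of $\overline Y$, with $V$ replaced by the sum over the corresponding classes. It is natural for the inclusions and projections among these subquotients. By Lemma~\ref{lem:conn} it suffices to treat $\overline Y$.

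First consider $\operatorname{gr}_s$. By Lemma~\ref{lem:gr}, the composite is obtained from the boundary map
\[
\pi_2(J\wedge\operatorname{gr}_s)_{h\TT}\to\pi_1(\operatorname{gr}_s)_{h\TT}
\]
by applying $q$. The source is the lowest homotopy group, so it is $\pi_2J\otimes\pi_0\operatorname{gr}_s$. The composite is therefore $\pi_2J\cong\pi_1\Sph$ tensored with $\pi_0\operatorname{gr}_s$, which is an isomorphism.

Now induct on $s$. Since $\TC(J\wedge Y_{s-1}/Y_0)$ is $3$-connective, the sequence
\[
\pi_3\TC(J\wedge Y_{s-1}/Y_0)\to\pi_3\TC(J\wedge Y_s/Y_0)\to\pi_3\TC(J\wedge\operatorname{gr}_s)\to0
\]
is exact. It maps to the short exact sequence of the corresponding summands of $V$, by isomorphisms on the two outer terms. The snake lemma shows that the middle map is an isomorphism.
\end{proof}

Let $N\subseteq T_2$ be the image of $\pi_3\TC(J\wedge\widetilde Y)$. By \eqref{eq:compare} and Lemma~\ref{lem:conn},
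\[
\widetilde K_2^c(W[G])=T_2/N .
\]
Lemma~\ref{lem:cancel} shows that $\Gamma$ is injective on $N$ and that $A_1=\Gamma(N)\oplus\ker q$. Thus $N$ meets $\ker\Gamma$ trivially, so both $\pi_2^s(BG)$ and $\cB_3(G)$ survive division by $N$. Also $\omega$ vanishes on $\Gamma(N)$, by exactness. Dividing the sequence of Proposition~\ref{prop:sphere} by $N\cong\Gamma(N)$ gives the exact sequence
\[
0\to\cB_3(G)\to\Wh_2(W[G])\to A_1/\Gamma(N)\to\pi_2^s(BG)\to\Wh_1(W[G])\to\cdots .
\]
Since $A_1/\Gamma(N)\cong\ker q\cong\HC_1(W[G])$ naturally, Theorem~\ref{thm:A} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:order}]
For every $p$, the cokernel of $\HC_1(W[G])\to\pi_2^s(BG)$ is $\cB_2(G)$. Let $U$ be its kernel. All groups involved are finite, and Theorem~\ref{thm:A} gives
\[
|\widetilde K_2^c(W[G])|=|\pi_2^s(BG)|\cdot|\cB_3(G)|\cdot|U|,\qquad |U|\cdot|\pi_2^s(BG)|=|\HC_1(W[G])|\cdot|\cB_2(G)| .
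\]
The formula follows. Examples are given in Sections~\ref{sec:ex1} and~\ref{sec:ex2}.
\end{proof}

\subsection{Case Three: coefficients in a field}\label{sec:field} Now let $G$ be any finite group. We apply Proposition~\ref{prop:fp} to the two ends of the cofiber sequence $Y_0\to Y\to\overline Y$.

If $g$ is $p$-regular, then $C(g^p)=C(g)$. So $\psi\colon p^*Y_0\to Y_0$ is an equivalence. The map $p\rho-\psi$ is then an equivalence modulo $p$, and hence an equivalence. Writing $E_0=\ZZ_p\wedge Y_0=C_*(L_{\mathrm{reg}};W)$, we obtain
\[
\TC(\THH(\FF_p)\wedge Y_0)\simeq\fib(1-\psi\colon E_0\to E_0),
\]
which has homotopy groups $\cH_n$.

On $\overline Y$ the map $1-\psi$ is invertible. So $\TC(\THH(\FF_p)\wedge\overline Y)$ is the suspension of the cone of $1\otimes p\rho-\sigma\otimes\psi$, with source and target as in $W\otimes\cC(G)$. On both, consider the automorphism which acts by $\sigma^s\otimes 1$ on the components belonging to $\operatorname{gr}_s$. The map $\rho$ preserves $s$, and $\psi$ lowers it by exactly one. Conjugating by this automorphism therefore turns our map into $1\otimes(p\rho-\psi)$. Hence
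\[
\TC(\THH(\FF_p)\wedge\overline Y)\simeq \Sigma\, W\otimes\cC(G).
\]
With Theorem~\ref{thm:hm} and Lemma~\ref{lem:thh}, this gives the long exact sequence of Theorem~\ref{thm:B}, naturally in $k$. The homology groups of $\cC(G)$ are finite, because $\rho$ is a rational equivalence and $\psi$ lowers the filtration.

It remains to pass to $\Fbar$. Put $M_n(k)=H_n(L_{\mathrm{reg}};W)$, and let $\Phi$ be the bijective semilinear operator $\sigma\otimes\psi$ on it. There are exact sequences
\begin{equation}\label{eq:Hn}
0\to M_{n+1}(k)/(1-\Phi)\to\cH_n\to M_n(k)^\Phi\to0 .
\end{equation}

\begin{lem}\label{lem:retract}
The map $\cH_n\to M_n(k)$ extends over $\TC_n(k[G])$, naturally in $k$.
\end{lem}

\begin{proof}
For $p$-regular $g$, consider the $\TT$-invariant map
\[
L_g\to (L_g)_{h\TT}\to B(C(g)/\langle g\rangle)
\]
given by \eqref{eq:pi1}. It is an isomorphism on $\ZZ_p$-homology, since $\langle g\rangle$ has order prime to $p$. So $E_0$ is a $\ZZ_p$-module with trivial action. Therefore $E_0^{t\TT}\simeq\prod_{j\in\ZZ}\Sigma^{2j}E_0$, and the projection to the factor $j=0$ restricts on $E_0^{h\TT}$ to the forgetful map.

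As a $\TT$-spectrum, $Y_0$ is a summand of $Y$. We may thus form
\[
\TC(k[G])\to\THH(k[G])^{t\TT}\simeq(\ZZ_p\wedge Y)^{t\TT}\to E_0^{t\TT}\to E_0 .
\]
By the last sentence of Proposition~\ref{prop:fp}, this restricts to the natural map $\fib(1-\psi)\to E_0$.
\end{proof}

By Lemma~\ref{lem:retract}, the connecting map into $\cH_n$ takes values in the left-hand term of \eqref{eq:Hn}. Now take the colimit over all finite $k$, with which $K$-theory commutes. For $n\geq1$ the group
\[
M_n=\operatorname{colim}_k M_n(k)=W(\Fbar)\otimes\bigoplus_{[g]\ p\text{-regular}}H_n(C(g);\ZZ_p)
\]
has finite length over $W(\Fbar)$. By Lang's theorem, $1-\Phi$ is onto on $M_n$, and $M_n\cong W(\Fbar)\otimes M_n^\Phi$. So the connecting maps vanish in the colimit, and we get
\[
0\to M_n^\Phi\to K_n(\Fbar[G])_{(p)}\to W(\Fbar)\otimes H_{n-1}\cC(G)\to0 .
\]
Comparing invariant factors gives $M_n^\Phi\cong\bigoplus_{[g]}H_n(C(g);\ZZ_p)$. The inclusion $\ZZ/p^m\subseteq W_m(\Fbar)$ splits for every $m$, so $M_n^\Phi$ is a direct summand of $M_n$. Lemma~\ref{lem:retract} then splits the sequence. This proves Theorem~\ref{thm:B}. \qed

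\section{Examples}\label{sec:ex}

\subsection{Groups with $\cB_2(G)\neq0$}\label{sec:ex1} For abelian $G$, tori generate $H_2(G)$, so $\cB_2(G)=0$. In view of Corollary~\ref{cor:order}, Oliver's isomorphism then says that $\cB_3(G)=0$ as well.

In general $\cB_2(G)\cong SK_1(W[G])$, by Lemma~\ref{lem:B2} and Oliver's formula for $SK_1$. For every $p$ this group is nonzero for some $p$-groups \cite[Chapter 8]{Ol88}. For those groups there is no isomorphism between $\widetilde K_2^c(W[G])$ and $\HC_1(W[G])$.

\subsection{The quaternion group}\label{sec:ex2} The term $\cB_3(G)$ can be nonzero even when $H_2(G)=0$.

\begin{prop}
The group $\cB_3(Q_8)$ is nonzero. Hence $\Wh_2(W[Q_8])\to\HC_1(W[Q_8])$ is not injective.
\end{prop}

\begin{proof}
The group $H_3(Q_8)=\ZZ/8$ is generated by the parallelizable manifold $S^3/Q_8$, so $\pi_3^s(BQ_8)$ maps onto it. It suffices to show that each homology transfer
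\[
H_2((L_g)_{h\TT})\to H_3(C(g))\to H_3(Q_8)
\]
lands in $2\ZZ/8$. For $g=1$ the circle bundles are trivial and the map to $BQ_8$ factors up to homotopy through the base, so the transfer is zero. For $g$ of order $4$ it factors through $H_3(C_4)=\ZZ/4$.

Let $g$ be the central involution. By the Gysin sequence, the image of the transfer dies in $H_3((L_g)_{h\TT})$. By \eqref{eq:pi1}, it therefore dies in $H_3(Q_8/\langle g\rangle)$. We must show that the generator does not. The class $c_2$ of $Q_8\subset\mathrm{SU}(2)$ generates $H^4(Q_8;\ZZ)=\ZZ/8$. The adjoint representation factors through $Q_8/\langle g\rangle$, and its first Pontryagin class is $\pm4c_2\neq0$. So inflation is nonzero on $H^4(-;\ZZ)$. Dually, $H_3(Q_8)\to H_3(Q_8/\langle g\rangle)$ is nonzero.
\end{proof}

\subsection{$K_2$ of a modular group algebra} In low degrees $\cC(G)$ can be read off from \eqref{eq:pi1}. For $h\in C(g)$, write $h\otimes g$ for its class in $(C(g)/\langle g\rangle)^{ab}\otimes\ZZ_p$.

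\begin{cor}
For every finite group $G$,
\[
K_2(\Fbar[G])_{(p)}\cong\bigoplus_{[g]\ p\text{-regular}}H_2(C(g);\ZZ_p)\ \oplus\ \bigl(W(\Fbar)\otimes P\bigr).
\]
Here $P$ is the quotient of $\bigoplus_{[g]\ p\text{-singular}}(C(g)/\langle g\rangle)^{ab}\otimes\ZZ_p$ by the relations
\[
p(h\otimes g)=h\otimes g^p\qquad(h\in C(g)),
\]
whose right side is zero when $g^p$ is $p$-regular.
\end{cor}

\begin{proof}
On $H_0$ the map $p\rho-\psi$ is triangular with $p$ on the diagonal, so it is injective. Thus $H_1\cC(G)$ is the cokernel of $p\rho-\psi$ on $H_1$, and this is $P$ by \eqref{eq:pi1}. Now apply Theorem~\ref{thm:B}.
\end{proof}

For a cyclic $p$-group, the relations at a generator give $P=0$, in agreement with \cite{HM97b}. For an elementary abelian group of rank $r$ the relations are vacuous, and $P$ has dimension $(r-1)(p^r-1)$ over $\FF_p$.

\subsection{The $p$-adic group ring of an arbitrary finite group} For $p\geq5$, Theorem~\ref{thm:A} has a version for all finite groups, with the same terms $\cH_n$ as in Theorem~\ref{thm:B}.

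\begin{cor}
Let $G$ be a finite group. For $1\leq n\leq 2p-5$ there are exact sequences
\[
\HC_n(W[G])\to\cH_n\to K_n^c(W[G])\to\HC_{n-1}(W[G])\to\cH_{n-1}.
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:bhm} to $Y$. The fiber of $1-\psi$ may be computed on $Y_0$. The cofiber of $\Sph\to\ZZ_p$ is $(2p-2)$-connective. So this fiber has homotopy $\cH_n$ for $n\leq2p-5$, and $\pi_nY_{h\TT}=\HC_n(W[G])$ for $n\leq 2p-4$. Finally, $\TC(J\wedge Y)$ is $(2p-3)$-connective by Theorem~\ref{thm:cmm}. Hence $\pi_n\TC(Y)=K_n^c(W[G])$ for $1\le n\leq2p-5$.
\end{proof}

\begin{thebibliography}{AMMN}

\bibitem[AMMN]{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem[BHM]{BHM} M. B\"okstedt, W.-C. Hsiang and I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).

\bibitem[Bu]{Bu} D. Burghelea, \emph{The cyclic homology of the group rings}, Comment. Math. Helv. 60 (1985).

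\bibitem[CMM]{CMM} D. Clausen, A. Mathew and M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

\bibitem[DGM]{DGM} B. I. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem[HM97a]{HM97a} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).

\bibitem[HM97b]{HM97b} L. Hesselholt and I. Madsen, \emph{Cyclic polytopes and $K$-theory of truncated polynomial algebras}, Invent. Math. 130 (1997).

\bibitem[HN]{HN} L. Hesselholt and T. Nikolaus, \emph{Topological cyclic homology}, in Handbook of Homotopy Theory, CRC Press, 2020.

\bibitem[LRRV]{LRRV} W. L\"uck, H. Reich, J. Rognes and M. Varisco, \emph{Assembly maps for topological cyclic homology in group algebras}, J. Reine Angew. Math. 755 (2019).

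\bibitem[Ma95]{Ma95} I. Madsen, \emph{Algebraic $K$-theory and traces}, in Current Developments in Mathematics 1995, International Press.

\bibitem[Mo]{Mo} I. Moselle, \emph{The algebraic $K$-theory of $k[\mathrm{SL}_2(\FF_q)]$}, arXiv:2606.21421.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Ol80]{Ol80} R. Oliver, \emph{$SK_1$ for finite group rings II}, Math. Scand. 47 (1980).

\bibitem[Ol87]{Ol87} R. Oliver, \emph{$K_2$ of $p$-adic group rings of abelian $p$-groups}, Math. Z. 195 (1987).

\bibitem[Ol88]{Ol88} R. Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge University Press, 1988.

\bibitem[Ri]{Ri} N. Riggenbach, \emph{On the algebraic $K$-theory of double points}, arXiv preprint, 2020.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{Algebraic $K$-theory of topological spaces I}, Proc. Sympos. Pure Math. 32 (1978).

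\end{thebibliography}

\end{document}
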